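\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Tetra}{\mathrm{Tetra}}
\newcommand{\Didi}{\mathrm{Didi}}
\newcommand{\Di}{\mathrm{Di}}
\newcommand{\TwoTall}{\mathrm{TwoTall}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\quarter}{\tfrac{1}{4}}
\DeclareMathOperator{\tr}{tr}

\title{$\Tetra$ and $\Didi$, seen from their double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doyle and Rossetti found two closed flat 3-manifolds, $\Tetra$ and $\Didi$,
which have the same Laplace spectrum without being homeomorphic.
We give a short proof.
The two spaces are quotients of one manifold by two involutions,
and both involutions permute, up to scalars, the same basis of eigenfunctions.
Apart from the constant, the first keeps in place only $e^{2\pi inz}$ and
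$e^{-2\pi inz}$, and the second only $\cos 2\pi nx$ and $\cos 2\pi ny$.
All four are multiplied by $(-1)^n$.
So the involutions have equal traces on every eigenspace,
and the spectra agree.
\end{abstract}

\subsection*{Introducing $\Di$}

Conway's word for a closed flat 3-manifold is \emph{platycosm}.
We will need four platycosms, starting with the torus
\[
\TwoTall=\R^3/\Lambda,\qquad \Lambda=\Z\times\Z\times2\Z .
\]
It has the isometries
\begin{align*}
\tau&:(x,y,z)\mapsto(-y,\;x,\;z+\half),\\
\delta=\tau^2&:(x,y,z)\mapsto(-x,\;-y,\;z+1),\\
\rho&:(x,y,z)\mapsto(x+\half,\;\half-y,\;-z),\\
\delta\rho&:(x,y,z)\mapsto(-x-\half,\;y-\half,\;1-z).
\end{align*}
On $\TwoTall$ we have $\delta^2=\rho^2=1$ and $\delta\rho=\rho\delta$.
Thus $\langle\tau\rangle$ and $\langle\delta,\rho\rangle$ are groups of order 4.
They act freely, since each element other than the identity adds to some
coordinate a constant that is not a period of that coordinate.
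Put
\[
\Tetra=\TwoTall/\langle\tau\rangle,\qquad
\Didi=\TwoTall/\langle\delta,\rho\rangle .
\]

{\bf Note.}
These are the spaces of Doyle and Rossetti \cite{dr}.
For $\Didi$ we have moved the origin to $(\quarter,\quarter,0)$,
which turns their $\rho_x,\rho_y,\rho_z$ into our $\rho,\delta\rho,\delta$
modulo $\Lambda$.

With this choice of origin the two groups share $\delta$.
Our fourth platycosm is the \emph{cubical dicosm}
\[
\Di=\TwoTall/\langle\delta\rangle .
\]
Both $\tau$ and $\rho$ commute with $\delta$, so both descend to $\Di$.
There they are involutions, and
\[
\Tetra=\Di/\tau,\qquad \Didi=\Di/\rho .
\]
Doyle and Rossetti mention this common double cover, and remark that it
helps explain how the two spaces are related, but their proofs do not use it.
We will use it to prove their theorem.

\medskip
{\bf Theorem} (Doyle and Rossetti).
\emph{$\Tetra$ and $\Didi$ have the same Laplace eigenvalues on functions,
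with the same multiplicities.
They are not homeomorphic, and hence not isometric.
In both, the shortest closed geodesics have length $\half$;
$\Tetra$ has two, each twisting by a quarter turn,
and $\Didi$ has four, each twisting by a half turn.}

\subsection*{Non-isometric}

This part is routine.
The fundamental group $\Gamma$ of either space consists of the lifts to $\R^3$
of its four isometries of $\TwoTall$.
Since $\Lambda$ has finite index in $\Gamma$,
a homomorphism $\Gamma\to\R$ is determined by its values on $\Lambda$.
It kills the translations in the $x$ and $y$ directions,
because $\delta$ conjugates them to their inverses.
For $\Didi$ it also kills those in the $z$ direction, which $\rho$ inverts.
For $\Tetra$, the amount added to $z$ is a nonzero homomorphism.
So the first Betti numbers are
\[
b_1(\Tetra)=1,\qquad b_1(\Didi)=0,
\]
and the spaces are not homeomorphic.

A closed geodesic, which we take to be unoriented, is the image of a line
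that some element of $\Gamma$ slides along itself.
Its length is the distance slid, and its twist is the angle of rotation.
Nontrivial translations in $\Lambda$ and lifts of $\delta$
move every point by at least 1.
So anything shorter comes from an axis of a lift of
$\tau^{\pm1}$, $\rho$ or $\delta\rho$.
In $\TwoTall$ these axes are the following circles:
\[
\begin{array}{c|l|c}
\text{map}&\text{axes}&\text{length}\\ \hline
\tau^{\pm1}&(x,y)=(0,0)\text{ or }(\half,\half)&2\\
\rho&y=\pm\quarter,\quad z=0\text{ or }1&1\\
\delta\rho&x=\pm\quarter,\quad z=\pm\half&1
\end{array}
\]
Each circle in the first row is preserved by all of $\langle\tau\rangle$,
and gives a quarter-twisting geodesic of length $\half$ in $\Tetra$.
Each of the other eight is preserved by its own half turn,
and $\delta$ exchanges them in pairs.
They give four half-twisting geodesics of length $\half$ in $\Didi$.

\subsection*{Isospectral}

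Several proofs of isospectrality are known \cite{dr,rc},
and we compare them with this one below.
This one needs only Fourier series and the trace of a matrix.

Let $E$ be an eigenspace of the Laplacian on $\Di$.
The eigenfunctions of $\Tetra$ and $\Didi$ with that eigenvalue
are the functions in $E$ fixed by $\tau$ and by $\rho$, respectively.
An involution $\sigma$ of $E$ fixes a subspace of dimension
$\half(\dim E+\tr\sigma)$.
So we must show that $\tr\tau=\tr\rho$ on $E$.
For the eigenvalue 0, where $E$ consists of the constants, this is clear.

Symmetrize the Fourier basis $e^{2\pi i(ax+by+cz)}$ of $\TwoTall$
under $\delta$, to get
\[
\psi_{a,b,c}=e^{2\pi i(ax+by+cz)}+(-1)^{2c}\,e^{2\pi i(-ax-by+cz)},
\qquad a,b,2c\in\Z .
\]
Keep one function for each \emph{label} $\{(a,b,c),(-a,-b,c)\}$,
and discard those that vanish, namely the $\psi_{0,0,c}$ with $c\notin\Z$.
What remains is an orthogonal basis of eigenfunctions for $\Di$,
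with eigenvalues $4\pi^2(a^2+b^2+c^2)$.
Substitution gives
\[
\psi_{a,b,c}\circ\tau=e^{\pi ic}\,\psi_{b,-a,c},\qquad
\psi_{a,b,c}\circ\rho=(-1)^{a+b}\,\psi_{a,-b,-c}.
\]
Hence a basis function contributes to a trace only if its label stays put.
Under $\tau$ this happens exactly when $a=b=0$,
and under $\rho$ exactly when $c=ab=0$.
Leaving out the constant, the contributors are, for each integer $n\ge1$,
\[
\begin{array}{c|c|c|c}
&\text{basis functions}&\text{eigenvalue}&\text{contribution of each}\\ \hline
\tau&\psi_{0,0,n},\ \psi_{0,0,-n}&4\pi^2n^2&(-1)^n\\
\rho&\psi_{n,0,0},\ \psi_{0,n,0}&4\pi^2n^2&(-1)^n
\end{array}
\]
So the traces agree on every eigenspace.
This completes the proof of the theorem.

\subsection*{Simpler}

The eigenfunction proof in \cite{dr} symmetrizes over both groups of order 4.
It sorts the Fourier basis into blocks of dimension up to 16, and treats
separately the generic blocks, the degenerate ones, the half-integer ones,
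and an odd and an even exceptional family.
The other proof outlined there needs the Selberg trace formula
and a census of twisted geodesics, imprimitive ones included.
Rossetti and Conway \cite[\S\S4--5]{rc} first express the heat trace
through theta functions of shifted lattices,
and then compare three such functions for each space.

The closest argument, and the shortest earlier one we know,
uses the multiplicity formula of Miatello and Rossetti
\cite[Theorem 3.1]{mr}.
Doyle and Rossetti point out that it applies,
and \cite[Example 3.3]{rsw} carries out the computation
for a similar pair of orbifolds.
The formula averages traces over each group acting on $\TwoTall$,
so there are six nontrivial traces to find.
At the eigenvalue $\pi^2m^2$, for $m\ge1$, one is left to check that
\[
\sum_{j=1}^{3}\bigl(i^{jm}+i^{-jm}\bigr)
=2(-1)^m+
\begin{cases}
4(-1)^{m/2},& m\text{ even},\\
0,& m\text{ odd}.
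\end{cases}
\]
The terms on the two sides do not correspond, because $\tau^{\pm1}$
fix frequencies of half-integer length and $\rho,\delta\rho$ do not.
The extra terms have to cancel.

Our proof borrows from \cite{mr} the idea of reading a trace
off the fixed frequencies.
What is new is to do this on $\Di$.
There a function of any single coordinate has period 1,
so the extra terms never arise.
Six traces become two, and these two agree term by term,
with no cancellation and no division into even and odd.

\subsection*{Matching}

Though the theorem does not require it,
the same basis matches the eigenfunctions by a uniform rule.
Let $\epsilon(a,b,c)$ be the sign of $ab$ if $ab\ne0$,
and the sign of $(a^2-b^2)c$ otherwise.
It depends only on the label, it is reversed by both $\tau$ and $\rho$,
and it vanishes only on the coordinate axes.
So off the axes, the labels with $\epsilon=1$ contain exactly one member
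of each pair exchanged by $\tau$, and of each pair exchanged by $\rho$.
For each of these labels, match
\[
\psi+\psi\circ\tau\quad\longleftrightarrow\quad\psi+\psi\circ\rho .
\]
On the axes we have the constant and, for each $n\ge1$, four functions:
\[
\begin{array}{c|c|c}
f&f\circ\tau&f\circ\rho\\ \hline
\cos2\pi nx&\cos2\pi ny&(-1)^nf\\
\cos2\pi ny&\cos2\pi nx&(-1)^nf\\
e^{2\pi inz}&(-1)^nf&e^{-2\pi inz}\\
e^{-2\pi inz}&(-1)^nf&e^{2\pi inz}
\end{array}
\]
The linear map exchanging the first two with the last two
conjugates $\tau$ to $\rho$.
It therefore carries the remaining eigenfunctions of $\Tetra$
onto those of $\Didi$.

\subsection*{Remarks}

\paragraph*{Borrowed ingredients.}
Besides the pair and its double cover \cite{dr}
and the use of traces \cite{mr},
we have used the standard eigenbasis of the dicosm,
which cosmologists call the half-turn space; see \cite{rwull}.
Comparing two involutions of one set through their fixed points
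is also a familiar device, as in Zagier's proof of the
two-squares theorem \cite{zagier}.

\paragraph*{Forms.}
By Hodge theory, $b_k$ counts the harmonic $k$-forms.
Both spaces are orientable, so Poincar\'e duality gives $b_2=b_1$.
The Betti numbers found above thus recover the observation in \cite{dr}
that the spectra on 1-forms differ, as do those on 2-forms.

\paragraph*{Uniqueness.}
Up to scale, no other pair of non-isometric platycosms is isospectral.
That is a separate theorem of Rossetti,
quoted in \cite{dr} and proved in \cite{rc}.
We neither use it nor reprove it.

\end{document}
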